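\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\sla}{\mathfrak{sl}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\sub}[2]{\par\bigskip\noindent{\bf #1} - {\it #2.}\ }

\begin{document}

\begin{center}
{\bf CLOSED-FORM SOLVABILITY OF THE DIRAC-LIKE EQUATIONS\\[4pt]
FOR BAROTROPIC FRW COSMOLOGIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
Rosu, Cornejo, Reyes and Jimenez attached to the curved barotropic FRW cosmologies a Dirac-like
system with two masses $K_1,K_2$ and a Darboux parameter $\lambda$. They solved it for $K_1=K_2$,
$\lambda=\infty$ and left the general case open. Here its solvability is decided for all values of
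the parameters: a nonzero closed-form solution exists if and only if $K_1K_2=0$ or $\lambda=\infty$.
A closed form may contain quadratures, holonomic functions of any number of variables with nested or
implicitly defined arguments, and generic Painlev\'e transcendents. The proof combines a general
necessary and sufficient criterion for such solutions with an explicit monodromy calculation. The
criterion also answers a question of de Zayas and Rojas on a Klein--Gordon equation.

\head{1 - Introduction}
A FRW universe with scale factor $a$ and curvature index $\kappa$, filled with a fluid of constant
adiabatic index $\gamma$, is governed by
\begin{equation}\label{frw}
\frac{\ddot a}{a}=-\frac{4\pi G}{3}(\rho+3p),\qquad
\Big(\frac{\dot a}{a}\Big)^2=\frac{8\pi G\rho}{3}-\frac{\kappa}{a^2},\qquad p=(\gamma-1)\rho .
\end{equation}
Faraoni \cite{far} reduced these equations to a Riccati equation, and Rosu \cite{rosu} deformed them
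by supersymmetric methods. Rosu, Cornejo, Reyes and Jimenez \cite{src} then coupled the bosonic and
fermionic modes in a Dirac-like system with parameters $K_1,K_2,\lambda$. They obtained hypergeometric
solutions for $K_1=K_2$, $\lambda=\infty$. For the general system they reported finding no analytical
solution, and did so again in \cite{src2}. Later papers developed the equal-mass case \cite{later} and
treated unequal masses without the parameter $\lambda$ \cite{cor}. To our knowledge the case of finite
$\lambda$ has remained open.

Differential Galois theory decides solvability by quadratures, and has been applied to Schr\"odinger
and Dirac equations \cite{amw,sp}. That is not enough here, since the hypergeometric solutions of
\cite{src} already go beyond quadratures. The closest result on special functions that we know is due to
de Zayas and Rojas \cite{zr}. For a Klein--Gordon equation with transcendental coefficients, they
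exclude sums, products, derivatives and primitives of holonomic functions whose arguments are algebraic
in one of three fixed coordinates. They leave transcendental arguments and nested functions open.

Section 2 recalls the factorization scheme and proves a solvability criterion free of those
restrictions (Theorem 1). Section 3 classifies the Dirac-like FRW systems (Theorem 2), finds the
late-time behaviour of the open ones, and answers the question of \cite{zr}. Section 4 interprets the results.

\head{2 - Supersymmetric (factorization) and Galois methods}
{\bf 2.1} - {\it The Riccati solutions.} As in \cite{src}, let $\kappa=\pm1$ and
$c=\frac32\gamma-1\neq0$, and let $\eta$ be conformal time. By (\ref{frw}), $w_\kappa=a^c$ satisfies
$D_\eta^2w_\kappa+\kappa c^2w_\kappa=0$. One takes $w_\kappa\propto\cos(c\eta+d)$ for $\kappa=1$ and
$w_\kappa\propto\sinh c\eta$ for $\kappa=-1$. The particular Riccati solution and its Mielnik
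deformation \cite{miel,rosu} are
\begin{equation}\label{u}
cu_p=D_\eta\ln w_\kappa,\qquad cu_g=D_\eta\ln\frac{w_\kappa}{I_\kappa+\lambda},\qquad
I_\kappa=\int_0^\eta w_\kappa^2 .
\end{equation}
By $\lambda=\infty$ we mean $u_g=u_p$.

\sub{2.2}{Closed forms}
Functions of a variable $x$ are taken to be meromorphic on a connected open subset of $\C$, which may be
shrunk finitely many times. We write $D$ or a prime for $d/dx$. A function is a \emph{closed form} if it
lies in the last field of a tower $\C=E_0\subset E_1\subset\dots\subset E_n$ in which each step is of
one of three kinds.

\begin{itemize}
\item[(a)] \emph{Quadrature.} One adjoins $y$ with $y'\in E_i$.

\item[(b)] \emph{Holonomic step.} Let $\Phi(\tau_1,\dots,\tau_m)$ be an invertible holomorphic matrix
with $\partial\Phi/\partial\tau_j=\Gamma_j(\tau)\Phi$, where the $\Gamma_j$ are rational. Let
$Q_1,\dots,Q_m$ be polynomials over $E_i$ in $\tau$ and the entries of $\Phi$. Let
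$\varphi(x)=(\varphi_1,\dots,\varphi_m)$ avoid the poles of the $\Gamma_j$ and satisfy
\begin{equation}\label{impl}
Q_k\big(\varphi,\Phi(\varphi)\big)=0,\qquad
\det\Big[\frac{\partial}{\partial\tau_j}\,Q_k\big(\tau,\Phi(\tau)\big)\Big]_{\tau=\varphi}\not\equiv0 .
\end{equation}
One adjoins the $\varphi_j$ and the entries of $\Phi(\varphi)$.

\item[(c)] \emph{Painlev\'e step.} One adjoins $P(\varphi)$ and $P_\tau(\varphi)$, where
$\varphi\in E_i$ is nonconstant and $P$ solves a strongly minimal equation
$P_{\tau\tau}=R(\tau,P,P_\tau)$ with $R$ rational.
\end{itemize}

Strong minimality means that, for every solution $P$ and every differential field $F\supset\C(\tau)$,
the transcendence degree of $F(P,P_\tau)$ over $F$ is $0$ or $2$. It holds for the first Painlev\'e
equation, and for the other five with generic parameters (see \cite{np} and its references).

With $Q_k=\tau_k-\psi_k$, step (b) evaluates any holonomic function at any arguments $\psi_k$ already
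constructed. This covers the elementary, Bessel, hypergeometric, Heun, Appell and Lauricella functions.
Other choices of $Q_k$ give algebraic functions and inverse functions, such as the Lambert, elliptic and
modular functions. Implicit definitions of this type are used for the exponential function in \cite{jk}.

Each $E_i$ is stable under $D$; in (b) this follows by differentiating (\ref{impl}). Closed forms
therefore make up a differential field. They are also stable under composition, as one sees by
substituting the inner function into the tower of the outer one.

\sub{2.3}{The criterion}
Let $s_1,s_2$ be algebraically independent closed forms such that $F_0=\C(s_1,s_2)$ is stable under $D$.
Let $\partial$ be a derivation of $F_0$ that commutes with $D$ and is not an $F_0$-multiple of $D$.
All derivations are understood to be $\C$-linear. Consider
\begin{equation}\label{sys}
Z'=AZ,\qquad Z=(z_1,z_2)^T,\qquad A\in\sla(F_0),
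\end{equation}
together with the zero-curvature equation
\begin{equation}\label{zc}
B'-[A,B]=\partial A .
\end{equation}
The ratio $v=z_2/z_1$ obeys
\begin{equation}\label{ric}
v'=A_{21}-2A_{11}v-A_{12}v^2 .
\end{equation}

We use the following standard facts \cite[Chs.~1, 2]{vdps} on the Galois group
$\mathcal G\subset\SL(\C)$ of (\ref{sys}) over a differential field $F\supset F_0$ with constants $\C$.
\begin{itemize}
\item If $Y$ is a fundamental matrix in an extension without new constants, then $F(Y)$ has
transcendence degree $\dim\mathcal G$ over $F$. Passing to the algebraic closure of $F$ replaces
$\mathcal G$ by its identity component.
\item If $\mathcal G\neq\SL$, all solutions are obtained from $F$ by algebraic operations, quadratures
and exponentials. If $F$ is algebraically closed and $A_{12}\neq0$, then $\mathcal G\neq\SL$ exactly
when (\ref{ric}) has a solution in $F$.
\item If $\mathcal G=\SL$, then $A_{12}\neq0$. Moreover, since the adjoint representation is
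irreducible, $\sla(F)$ has no proper nonzero $F$-subspace stable under $\nabla X=X'-[A,X]$.
\end{itemize}

\begin{theorem}
If the Galois group of (\ref{sys}) over $F_0$ is not $\SL$, or if (\ref{zc}) has a solution
$B\in\sla(F_0)$, then all solutions of (\ref{sys}) are closed forms. Otherwise there is no nonzero
solution for which $z_2/z_1$ is a closed form.
\end{theorem}

These three alternatives are those of the parameterized Galois theory of Cassidy and Singer
\cite[\S6]{cs}. What the theorem adds is that they decide closed-form solvability of a single equation,
with all constants fixed. Carrying an obstruction up a tower is a classical strategy \cite{sing,cas}.
The invariant differential forms in step 2 below follow Ax \cite{ax} and its extension to connections
in \cite{bcfn}.

\begin{proof}
If $\mathcal G\neq\SL$, the first assertion is among the facts above. If $B$ exists, define a rational
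matrix one-form $\Gamma=\Gamma_1ds_1+\Gamma_2ds_2$ by $\Gamma(D)=A$ and $\Gamma(\partial)=B$. Equation
(\ref{zc}) says that $d\Gamma=\Gamma\wedge\Gamma$. Hence $d\Phi=\Gamma\Phi$ has a local invertible
solution, and $\Phi(s_1(x),s_2(x))$ is a fundamental matrix of (\ref{sys}) obtained by a step (b).

For the second assertion, take any tower $E_0\subset\dots\subset E_n$. Embed $F_0E_n$ in an
algebraically closed differential field $\mathcal U$ with constants $\C$ in which every element has an
antiderivative. Such a field is built by repeatedly adjoining missing antiderivatives and taking
algebraic closures; neither operation adds constants.

Call an algebraically closed differential field $F$, with $F_0\subset F\subset\mathcal U$,
\emph{obstructed} if $\partial$ extends to a derivation of $F$ commuting with $D$ and
\begin{center}
(i) equation (\ref{ric}) has no solution in $F$;\qquad
(ii) equation (\ref{zc}) has no solution in $\sla(F)$.
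\end{center}
The algebraic closure of $F_0$ is obstructed. Indeed, $\partial$ extends uniquely, $\SL$ is connected,
and the average of the conjugates of an algebraic solution of (\ref{zc}) would be a solution over $F_0$.
By (i), it now suffices to show that if $F\supset E_i$ is obstructed, then there is an obstructed field
$L\supset FE_{i+1}$. Steps 1--3 construct $L$ and extend $\partial$. Steps 4 and 5 verify (i) and (ii).

In cases (a) and (b) we also construct a complex Lie algebra $\g$ of derivations of $L$ that vanish on
$F$ and commute with $D$, with the following property:
\begin{itemize}
\item[$(*)$] for any $y_1,\dots,y_k\in L$, the vectors $(\delta y_1,\dots,\delta y_k)$, $\delta\in\g$,
span an $L$-space whose dimension is the transcendence degree of $F(y_1,\dots,y_k)$ over $F$.
\end{itemize}
In particular, an element killed by all of $\g$ lies in $F$.

\smallskip\noindent
\emph{1. Case (a).} Let $L$ be the algebraic closure of the field generated over $F$ by all
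$y\in\mathcal U$ with $y'\in F$. Choose a transcendence basis $(y_\mu)$ of $L/F$ among these elements.
Extend $\partial$ by letting $\partial y_\mu$ be an antiderivative of $\partial(y_\mu')$, which lies in
$L$. Then $[D,\partial]$ kills $F$ and every $y_\mu$, so it is zero. For the same reason the derivations
$\partial/\partial y_\mu$ commute with $D$. Their complex span $\g$ is abelian and satisfies $(*)$.

\smallskip\noindent
\emph{2. Case (b).} Write $\Phi,\Gamma_j$ for their values at $\varphi$, and let $L$ be the algebraic
closure of $F(\varphi,\Phi)$. The K\"ahler differentials $\Omega_{L/\C}$ carry the Lie derivative
$\mathcal L(f\,dg)=f'\,dg+f\,d(g')$. For every form $\theta$ and derivation $\delta$,
\begin{equation}\label{lie}
(\mathcal L\theta)(\delta)=D\big(\theta(\delta)\big)-\theta([D,\delta]).
\end{equation}
Put $\Gamma=\sum\Gamma_j\,d\varphi_j$ and $H=\sum\Gamma_j\varphi_j'$, so that $\Phi'=H\Phi$. The
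compatibility conditions
$\partial\Gamma_k/\partial\tau_j-\partial\Gamma_j/\partial\tau_k=[\Gamma_j,\Gamma_k]$ give
$dH-\mathcal L\Gamma=\Gamma H-H\Gamma$. Hence
\[
\mathcal L(d\Phi-\Gamma\Phi)=(dH-\mathcal L\Gamma-\Gamma H)\Phi+H\,d\Phi=H(d\Phi-\Gamma\Phi),
\]
and $\Theta=\Phi^{-1}(d\Phi-\Gamma\Phi)$ satisfies $\mathcal L\Theta=0$.

In $\Omega_{L/F}$ modulo the entries of $\Theta$ we have $d\Phi=\Gamma\Phi$. There the relations $dQ_k=0$
and the Jacobian condition (\ref{impl}) force $d\varphi_j=0$, and so $d\Phi=0$. Thus the entries of
$\Theta$ span $\Omega_{L/F}$. Choose a basis $\theta_1,\dots,\theta_r$ among them.

A derivation of $F$ then has exactly one extension $\delta$ to $L$ with prescribed values
$\theta_j(\delta)$. Suppose that it commutes with $D$ on $F$. By (\ref{lie}), $[D,\delta]=0$ on $L$ if and
only if these values are constants. This gives the required extension of $\partial$. Applied to the zero
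derivation, it shows that the algebra $\g$ of \emph{all} derivations of $L/F$ commuting with $D$ has
finite dimension $r$ and spans $\mathrm{Der}(L/F)$ over $L$. So $(*)$ holds. Also
$[\partial,\g]\subset\g$, because $\partial F\subset F$.

\smallskip\noindent
\emph{3. Case (c).} Put $y_0=P(\varphi)$, $y_1=P_\tau(\varphi)$, and let $L$ be the algebraic closure of
$F(y_0,y_1)$. Apply strong minimality with the derivation $D/\varphi'$. Either $L=F$, and nothing is
left to prove, or $y_0,y_1$ are algebraically independent over $F$. In the latter case set
\[
\partial y_0=y_1\,\partial\varphi,\qquad \partial y_1=R(\varphi,y_0,y_1)\,\partial\varphi .
\]
The same formulas hold with $D$ in place of $\partial$. Since $[D,\partial]\varphi=0$, they give
$[D,\partial]y_0=[D,\partial]y_1=0$.

\smallskip\noindent
\emph{4. Property (i).} Suppose that $v\in L$ solves (\ref{ric}); then $v\notin F$. In case (c), $F(v)$ is
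a differential field over which $(y_0,y_1)$ has transcendence degree one, contrary to strong minimality.

In cases (a) and (b), choose $\delta_1\in\g$ with $\delta_1v\neq0$. By (\ref{ric}),
$(\delta_1v)'=-2(A_{11}+A_{12}v)\,\delta_1v$. Therefore $Z=(\delta_1v)^{-1/2}(1,v)^T$ solves (\ref{sys}).
So does $\delta_1Z$, and $Y=(Z,\delta_1Z)$ is a fundamental matrix over $L$ of determinant one.

For $\delta\in\g$ the matrix $\delta Y$ also solves (\ref{sys}). Hence $\delta Y=Y\pi(\delta)$, where
$\pi:\g\to\sla(\C)$ is a homomorphism of Lie algebras. The Galois group over $F$ is $\SL$, so $F(Y)$ has
transcendence degree three over $F$. By $(*)$, $\pi$ is surjective. In case (a) this is impossible,
because $\g$ is abelian.

In case (b), $\delta\mapsto[\partial,\delta]$ is a derivation of the finite-dimensional algebra $\g$.
Such a derivation preserves the radical and induces an inner derivation of the semisimple quotient
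\cite[Ch.~III]{jac}. Since $\pi$ kills the radical, there is $\delta_0\in\g$ such that
$\partial_*=\partial-\delta_0$ satisfies $\pi([\partial_*,\delta])=0$ for all $\delta\in\g$. Consequently
\[
\delta(\partial_*Y)=\partial_*(\delta Y)=(\partial_*Y)\,\pi(\delta).
\]
The traceless matrix $B=(\partial_*Y)Y^{-1}$ is thus killed by $\g$, so its entries lie in $F$. Applying
$\partial_*$ to $Y'=AY$ shows that $B$ solves (\ref{zc}). This contradicts (ii) for $F$.

\smallskip\noindent
\emph{5. Property (ii).} By step 4 the Galois group over $L$ is $\SL$. Suppose that $B\in\sla(L)$ solves
(\ref{zc}). For $\delta\in\mathrm{Der}(L/F)$ we have $\delta(\nabla B)=\delta(\partial A)=0$, and hence
$\nabla(\delta B)=[D,\delta]B$. In cases (a) and (b), each $\delta B$ with $\delta\in\g$ therefore spans a
$\nabla$-stable space of dimension at most one. In case (c), $\{\delta B:\delta\in\mathrm{Der}(L/F)\}$ is a
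$\nabla$-stable space of dimension at most two. By irreducibility these spaces are zero. So
$B\in\sla(F)$, which again contradicts (ii) for $F$.
\end{proof}

\sub{2.4}{A monodromy test}
We shall check the hypotheses of Theorem 1 by varying an integration constant, a device also used in
\cite{zr}. Suppose that $s_1(x)$ and $s_2(x,\ell)$ are entire, and algebraically independent for each
fixed $\ell$. Suppose also that $\partial/\partial x$ and $\partial/\partial\ell$ act on $\C(s_1,s_2)$
as fixed derivations $D$ and $\partial$. Let $A$ be a fixed rational function of $s_1,s_2$.

\begin{lemma}
The Galois group of (\ref{sys}) and the solvability of (\ref{zc}) in $\sla(F_0)$ do not depend on $\ell$.
If (\ref{zc}) is solvable, the trace of the monodromy along any loop avoiding the poles of $A$ is locally
constant in $\ell$.
\end{lemma}

\begin{proof}
The fields $\C(s_1,s_2(\cdot,\ell))$ are isomorphic by maps that respect $D$, $\partial$ and $A$. This
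proves the first statement. For the second, move the loop slightly so that it also avoids the poles of
$B$. Let $x_0$ be its base point and $Y$ the fundamental matrix with $Y(x_0,\ell)=1$. By (\ref{zc}),
$\partial_\ell Y-BY$ solves (\ref{sys}), so it equals $-YB(x_0)$. Continuing along the loop gives
$\partial_\ell M=[B(x_0),M]$ for the monodromy matrix $M$. Hence $\partial_\ell\tr M=0$.
\end{proof}

\head{3 - Dirac-like formalism}
With $P_\eta=-iD_\eta$, the general system of \cite[\S3.3]{src} is\footnote{We work with the first-order
system. In the $D_\eta$ form of the second-order equations printed in \cite{src}, the term $K_2u_p$
should carry a factor $i$.}
\begin{equation}\label{dirac}
(-P_\eta+icu_p+K_1)\,w_1=K_2w_2,\qquad (P_\eta+icu_g+K_2)\,w_2=K_1w_1 .
\end{equation}
Both curvatures can be treated together. Put $x=c\eta$ for $\kappa=-1$ and $x=i(c\eta+d-\pi/2)$ for
$\kappa=1$. In either case $w_\kappa\propto\sinh x$, and $I_\kappa+\lambda$ is a nonzero constant multiple of
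\begin{equation}\label{J}
J=\ell+\int_0^x\sinh^2y\,dy=\ell+\tfrac14\sinh2x-\tfrac12x ,
\end{equation}
where $\ell$ is a nonconstant affine function of $\lambda$. For $\lambda=\infty$ put $J\equiv1$. With
\[
k_j=\frac{iK_j}{dx/d\eta},\qquad \sigma=k_1+k_2,\qquad \Delta=k_1-k_2,
\]
the system becomes
\begin{equation}\label{w}
w_1'=(k_1-\coth x)\,w_1-k_2w_2,\qquad w_2'=k_1w_1+\Big(\coth x-\frac{J'}{J}-k_2\Big)w_2 .
\end{equation}
The substitution $w_1=e^{k_1x}f/\sinh x$, $w_2=e^{-k_2x}g\sinh x/J$, whose coefficients are single-valued,
turns it into
\begin{equation}\label{fg}
f'=-k_2\,\chi\,g,\qquad g'=k_1\,\chi^{-1}f,\qquad \chi=e^{-\sigma x}\,\frac{\sinh^2x}{J}.
\end{equation}

\sub{3.1}{One vanishing mass}
If $K_1K_2=0$, one of $f,g$ is constant and the other is a single quadrature. This holds for every $\lambda$.

\sub{3.2}{Two masses, $\lambda=\infty$}
This case is known \cite{src,cor}, and we include it for completeness. Let $K_1K_2\neq0$. Eliminating
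$w_1$ from (\ref{w}) gives $w_2''-\Delta w_2'+(\sigma\coth x-1)w_2=0$. Put
\[
w_2=e^{\Delta x/2}z,\qquad \zeta=e^{2x},\qquad \vartheta=\zeta\frac{d}{d\zeta},\qquad
\alpha^2=1+\frac{\Delta^2}{4}-\sigma,\qquad \beta^2=1+\frac{\Delta^2}{4}+\sigma ,
\]
with $\mathrm{Re}\,\beta\ge0$. Then $(\vartheta^2-\beta^2/4)z=\zeta(\vartheta^2-\alpha^2/4)z$, so one
solution is
\begin{equation}\label{hyp}
w_2=e^{(\Delta/2+\beta)x}\;{}_2F_1\Big(\frac{\beta+\alpha}{2},\frac{\beta-\alpha}{2};1+\beta;e^{2x}\Big).
\end{equation}
A second one follows by a quadrature, and $w_1$ is read off from (\ref{w}).

\sub{3.3}{Two masses, finite $\lambda$}
The gauge transformation $z_j=e^{-\Delta x/2}J^{1/2}w_j$ of \cite{src} brings (\ref{w}) to the form
(\ref{sys}), with
\begin{equation}\label{A}
A=\begin{pmatrix}h&-k_2\\ k_1&-h\end{pmatrix},\qquad
h=\frac\sigma2-\coth x+\frac{\sinh^2x}{2J}.
\end{equation}
Since $x$ and $e^x$ are algebraically independent, so are $s_1=e^x$ and $s_2=J$, for every $\ell$.
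We have $Ds_1=s_1$ and $Ds_2=(s_1-s_1^{-1})^2/4$. With $\partial s_1=0$ and $\partial s_2=1$ we are in the
setting of subsection 2.4, so it is enough to study small $\ell$.

Put $\ell=-\varepsilon^3/3$. For small $\varepsilon\neq0$, $J$ has three simple zeros close to $\varepsilon$
times the cube roots of unity. Let $\omega_\pm=e^{\pm2\pi i/3}$. In the plane of $\xi=x/\varepsilon$,
punctured at $0,1,\omega_+,\omega_-$, fix a base point $\xi_0$. Fix two loops that run from $\xi_0$ to a
small circle about $\omega_\pm$, go round it once positively, and return by the same path.

Writing $g=\varepsilon\hat g$, the system (\ref{fg}) becomes
\begin{equation}\label{scaled}
\frac{d}{d\xi}\begin{pmatrix}f\\ \hat g\end{pmatrix}
=\varepsilon\begin{pmatrix}0&-k_2\psi\\ k_1/\psi&0\end{pmatrix}\begin{pmatrix}f\\ \hat g\end{pmatrix},
\qquad \psi=\varepsilon\chi=\psi_0+O(\varepsilon),\qquad \psi_0=\frac{3\xi^2}{\xi^3-1}.
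\end{equation}
On the two loops, $\psi$ and $1/\psi$ are holomorphic in $\varepsilon$ near $0$. Let $M_\pm$ be the
monodromy matrices of the fundamental solution of (\ref{scaled}) that equals the identity at $\xi_0$.

\begin{lemma}
Let $k_1k_2\neq0$. For small $\varepsilon\neq0$ the matrices $M_\pm$ are unipotent, differ from the
identity, and have different fixed lines. Moreover
\begin{equation}\label{trace}
\tr(M_+M_-)=2-3\pi^2k_1^2k_2^2\,\varepsilon^4+O(\varepsilon^5).
\end{equation}
\end{lemma}

\begin{proof}
At the zero of $J$ near $\xi=\omega_\pm$, the system (\ref{scaled}) has a simple pole with nilpotent
residue. Hence $N_\pm=M_\pm-1$ is nilpotent. The function $\psi_0$ has residue $1$ at $\omega_\pm$, and
\[
\Psi(\xi)=\int_{\xi_0}^{\xi}\frac{d\xi}{\psi_0}=\frac{\xi^2}{6}+\frac1{3\xi}-\Psi_0
\]
is single-valued, where $\Psi_0$ is a constant. Since $1/\omega_\pm=\omega_\pm^2$, we have
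$\Psi(\omega_\pm)=\omega_\pm^2/2-\Psi_0$. The convergent Picard iteration of (\ref{scaled}) along the
loops gives
\begin{align*}
n_\pm:=(N_\pm)_{12}&=-\varepsilon k_2\oint\psi_0\,d\xi+O(\varepsilon^2)
=-2\pi i\,k_2\,\varepsilon+O(\varepsilon^2),\\
(N_\pm)_{11}&=-\varepsilon^2k_1k_2\oint\psi_0\Psi\,d\xi+O(\varepsilon^3)
=-2\pi i\,k_1k_2\Psi(\omega_\pm)\,\varepsilon^2+O(\varepsilon^3).
\end{align*}
In particular $n_\pm\neq0$. Nilpotency determines the other two entries:
\[
N_\pm=n_\pm\begin{pmatrix}r_\pm&1\\-r_\pm^2&-r_\pm\end{pmatrix},\qquad
r_\pm=k_1\Psi(\omega_\pm)\,\varepsilon+O(\varepsilon^2).
\]
The fixed line of $M_\pm$ is spanned by $(1,-r_\pm)^T$. The two lines differ, because
\[
r_+-r_-=\tfrac12k_1(\omega_+^2-\omega_-^2)\,\varepsilon+O(\varepsilon^2)
=-\tfrac{i\sqrt3}{2}\,k_1\varepsilon+O(\varepsilon^2).
\]
Finally $\tr(M_+M_-)=2+\tr(N_+N_-)=2-n_+n_-(r_+-r_-)^2$, which is (\ref{trace}).
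\end{proof}

\begin{theorem}
Let $\kappa=\pm1$, $c\neq0$, $K_1,K_2\in\C$ and $\lambda\in\C\cup\{\infty\}$. If $K_1K_2=0$ or
$\lambda=\infty$, every solution of (\ref{dirac}) is a closed form. In all other cases the Galois group of
(\ref{sys}), (\ref{A}) over $\C(x,e^x)$ is $\SL(\C)$, and for every nonzero solution of (\ref{dirac}) none
of the functions
\[
w_1,\qquad w_2,\qquad w_1'/w_1,\qquad w_2'/w_2,\qquad w_2/w_1
\]
is a closed form.
\end{theorem}

\begin{proof}
The solvable cases were treated in subsections 3.1 and 3.2. Let $K_1K_2\neq0$ and let $\lambda$ be finite.

Because of the factor $J^{1/2}$, the monodromy matrices of (\ref{sys}), (\ref{A}) along the two loops are
$-M_\pm$ in a suitable basis. They belong to the Galois group, since the elements of $F_0$ are
single-valued. That group is Zariski closed and contains $M_\pm^2$, so it contains the one-parameter groups
$1+\C N_\pm$. By Lemma 2, for small $\varepsilon\neq0$ these are the upper and lower unipotent subgroups in
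some basis, and so they generate $\SL(\C)$. By Lemma 1 the Galois group is $\SL(\C)$ for every $\ell$.

Suppose that (\ref{zc}) had a solution for some $\ell$. A small change of $\varepsilon\neq0$ moves the loops
in the $x$-plane without crossing a singular point. By Lemma 1, $\tr(M_+M_-)$ would then be locally constant
for small $\varepsilon\neq0$. This contradicts (\ref{trace}).

Theorem 1 now shows that $v=z_2/z_1=w_2/w_1$ is not a closed form. By (\ref{w}), neither component of a
nonzero solution vanishes identically, and
\[
\frac{w_1'}{w_1}=k_1-\coth x-k_2v,\qquad \frac{w_2'}{w_2}=\frac{k_1}{v}+\coth x-\frac{J'}{J}-k_2 .
\]
If any of the listed functions were a closed form, $v$ would be one too.
\end{proof}

Since closed forms are stable under composition, a closed-form change of time variable cannot help. This
includes the passage to the cosmic time $\int a\,d\eta$ of the background.

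\sub{3.4}{Late times}
The asymptotics of the open models can still be found exactly. Let $\kappa=-1$, $c>0$, $0<\lambda<\infty$,
and let $K_1,K_2$ be real. As $x=c\eta\to\infty$, we have $\coth x=1+O(e^{-2x})$ and $J'/J=2+O(xe^{-2x})$.
So (\ref{w}) reads
\[
W'=\big(-1+T+O(xe^{-2x})\big)W,\qquad W=\begin{pmatrix}w_1\\w_2\end{pmatrix},\qquad
T=\begin{pmatrix}k_1&-k_2\\k_1&-k_2\end{pmatrix}.
\]
The eigenvalues of $T$ are $0$ and $i(K_1-K_2)/c$, whence $\|e^{\pm Tx}\|=O(x)$. The vector $e^xe^{-Tx}W$
thus solves a linear system whose matrix is $O(x^3e^{-2x})$. This bound is integrable, so by Gronwall's
inequality the vector has a limit $W_\infty$, which is nonzero if $W\neq0$. Therefore
\begin{equation}\label{late}
W=e^{-x}e^{Tx}\big(W_\infty+O(x^3e^{-2x})\big),\qquad
\lim_{\eta\to\infty}\frac{\ln\|W\|}{\eta}=-c\quad(W\neq0).
\end{equation}

\sub{3.5}{A related Klein--Gordon equation}
The equation studied in \cite{zr} is
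\begin{equation}\label{kg}
\phi_{xx}+\big[(E-V_0e^{a_0\tanh b_0x})^2-m^2\big]\phi=0,\qquad a_0b_0V_0\neq0 .
\end{equation}
With $s=\tanh b_0x$ and $\phi=(1-s^2)^{-1/2}y$, it is the case $\ell=0$ of
\[
y_{ss}=\frac{m^2-b_0^2-(E-V_0e^{a_0s+\ell})^2}{b_0^2(1-s^2)^2}\,y .
\]
Theorem 2.1 of \cite{zr} states that at $\ell=0$ its Galois group over $\C(s,e^{a_0s})$ is $\SL(\C)$, for all
$E$ and $m$.

Apply subsection 2.4 to the system for $(y,y_s)$, with independent variable $s$, $s_1=s$,
$s_2=e^{a_0s+\ell}$ and $\partial=s_2\,\partial/\partial s_2$. As computed in \cite{zr}, the exponents at
$s=1$ depend on $\ell$. For $y$ they are $\frac12\pm\mu$, with $4b_0^2\mu^2=m^2-(E-V_0e^{a_0+\ell})^2$.
The local monodromy has trace $-2\cos2\pi\mu$, which is not constant in $\ell$. By Lemma 1 and Theorem 1,
\emph{no nonzero solution of (\ref{kg}) is a closed form}. This excludes the nested holonomic functions
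and the transcendental closed-form arguments left open in \cite{zr}.

\head{4 - Conclusions}
The three-parameter Dirac-like FRW system is solvable in closed form exactly when one mass vanishes or the
Darboux parameter is absent. In every other case the zeros of $I_\kappa+\lambda$ are logarithmic branch
points whose joint monodromy changes with $\lambda$. The associated scale factors $a\sim w_j^{1/c}$ and
their conformal Hubble parameters then have no closed form, whatever the initial data. This statement
concerns the class defined in subsection 2.2. It does not exclude infinite series, such as the Picard
expansion of (\ref{fg}), or definite-integral representations outside that class.

The masses were interpreted in \cite{src} as sources of dissipation and instability. For open models with
$\lambda=\infty$, the late-time exponents $\Delta/2\pm\alpha$ of subsection 3.2 do have mass-dependent real
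parts. For the open models of subsection 3.4, with finite $\lambda$, equation (\ref{late}) shows that every
mode has the same exponential rate as in the massless case. At late times real masses then produce only an
oscillation of frequency $K_1-K_2$, or at most a factor linear in $\eta$ when they are equal.

\end{document}
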